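# Second-order asymptotics of the largest Littlewood–Richardson coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf D(n)$ be the largest dimension of an irreducible representation of $S_n$. We prove that the largest Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}$ with $|\lambda|=n$ and $|\mu|=k\le n/2$ equals
$$\frac{\mathbf D(n)\,\mathbf D(k)\,\mathbf D(n-k)}{k!\,(n-k)!}\;e^{O((n/k)\log^2 n)}.$$
This determines the $\sqrt n$ term left open by Stanley and by Pak, Panova and Yeliussizov, and proves a conjecture of the latter authors. We show that nearly maximal coefficients occur only at three partitions of nearly maximal dimension. We also find the sharp range of dimensions in which Kronecker coefficients satisfy $g(\lambda,\mu,\nu)\sim f^\lambda f^\mu f^\nu/n!$.

## 1. Introduction

For $\lambda\vdash n$, let $\chi^\lambda$ be the irreducible character of $S_n$ and $f^\lambda$ its degree. Put
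$$\Delta(\lambda)=\log\frac{\sqrt{n!}}{f^\lambda},\qquad \Delta_n=\min_{\lambda\vdash n}\Delta(\lambda)=\log\frac{\sqrt{n!}}{\mathbf D(n)}.$$
A sequence of partitions is *Plancherel* if $\Delta(\lambda)=O(\sqrt n)$. Let $\mathbf C(n,k)$ be the maximum of $c^\lambda_{\mu\nu}$ over $\lambda\vdash n$, $\mu\vdash k$, $\nu\vdash n-k$, and let $\mathbf C(n)=\max_k\mathbf C(n,k)$. By symmetry we assume $k\le n/2$.

### Previous results

**Dimensions.** Vershik and Kerov [VK] proved $\Delta_n\asymp\sqrt n$. Aggarwal and Elboim [AE] proved that, for a constant $\mathfrak d>0$,
$$\Delta_n=\mathfrak d\sqrt n+O(\sqrt n/\log n).\tag{1}$$

**Littlewood–Richardson coefficients.** Stanley [St] proved $\mathbf C(n)=2^{n/2-O(\sqrt n)}$ and asked which partitions attain the maximum. Pak, Panova and Yeliussizov [PPY, Thm 1.5] proved
$$\binom nk^{1/2}e^{-O(\sqrt n)}\le \mathbf C(n,k)\le\binom nk^{1/2}.\tag{2}$$
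For $k\asymp n$ they showed that some Plancherel triples attain the lower bound. Their converse, for $k=\lfloor n/2\rfloor$, gives only $\Delta=O(n)$. They conjectured that $\mathbf C(n)\le 2^{n/2}e^{-a\sqrt n}$ for some $a>0$ [PPY, §7.6].

The strongest later estimate I know of is in Slonim [Sl]. For $k\asymp n$,
$$\Delta(\lambda)+\Delta(\mu)+\Delta(\nu)=O\Big(1+\log n\cdot\log\big(\tbinom nk^{1/2}/c^\lambda_{\mu\nu}\big)\Big).$$
This gives $\mathbf C(n)\le 2^{n/2}e^{-a\sqrt n/\log n}$, and $\Delta=O(\sqrt n\log n)$ for maximizers. Pak and Soskin [PS] proved a nesting property for at least one maximizer.

**Kronecker coefficients.** By [PPY, Thm 1.4], if $g(\lambda,\mu,\nu)=\sqrt{n!}\,e^{-O(\sqrt n)}$ then all three partitions are Plancherel, and every Plancherel pair extends to such a triple. By [Sl], $g(\lambda,\mu,\nu)\sim f^\lambda f^\mu f^\nu/n!$ for every Plancherel triple.

### New results

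**Theorem 1.** *Uniformly for $1\le k\le n/2$,*
$$\log\mathbf C(n,k)=\frac12\log\binom nk-\Delta_n-\Delta_k-\Delta_{n-k}+O\Big(\frac nk\log^2n\Big).$$

This is the formula in the abstract. For $k\asymp n$ it reduces the uncertainty in (2) from $e^{O(\sqrt n)}$ to $e^{O(\log^2 n)}$.

**Corollary 2.** *If $k/(\sqrt n\log^2n)\to\infty$, then*
$$\mathbf C(n,k)=\binom nk^{1/2}\exp\Big(-\mathfrak d\big(\sqrt n+\sqrt k+\sqrt{n-k}\big)+o(\sqrt n)\Big).$$
*Moreover,*
$$\mathbf C(n)=2^{n/2}\exp\Big(-(1+\sqrt2)\,\mathfrak d\sqrt n+O(\sqrt n/\log n)\Big),$$
*and every $k$ with $\mathbf C(n,k)=\mathbf C(n)$ satisfies $|k-n/2|=O(\sqrt n\log n)$.*

This proves the conjecture of [PPY, §7.6] with the asymptotically optimal constant. The range of $k$ is optimal up to the factor $\log^2 n$. Indeed, for $k=o(\sqrt n)$ one has $\mathbf C(n,k)=\mathbf D(k)$ by [PPY, §4.8], and the first formula fails.

The next theorem addresses Stanley's question.

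**Theorem 3.** *Fix $\theta_0>0$. Let $\theta_0n\le k\le n/2$ and $y\ge\log^2n$. If $\lambda\vdash n$, $\mu\vdash k$, $\nu\vdash n-k$ satisfy $c^\lambda_{\mu\nu}\ge e^{-y}\,\mathbf C(n,k)$, then each $\kappa\in\{\lambda,\mu,\nu\}$ satisfies*
$$\log\frac{\mathbf D(|\kappa|)}{f^\kappa}=O_{\theta_0}\Big(y\,\big(1+|\log(y/\sqrt n)|\big)\Big).$$

In particular:

* All three partitions in a maximizing triple have maximal dimension up to a factor $e^{O(\log^3n)}$.
* If $c^\lambda_{\mu\nu}=\binom nk^{1/2}e^{-O(\sqrt n)}$, then all three partitions are Plancherel. This is the full converse missing from [PPY] and [Sl].

**Theorem 4.** *There is an absolute constant $c_0>0$ such that, if $1\le\delta\le c_0n^{2/3}$ and $\lambda,\mu,\nu\vdash n$ all have $\Delta\le\delta$, then*
$$g(\lambda,\mu,\nu)=\frac{f^\lambda f^\mu f^\nu}{n!}\Big(1+O\big(\delta^{3/2}/n\big)\Big).$$
*Conversely, for every fixed $a>0$ there are triples with all $\Delta\le an^{2/3}$ for which $n!\,g(\lambda,\mu,\nu)/(f^\lambda f^\mu f^\nu)$ stays bounded away from $1$ as $n\to\infty$.*

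So the range $\Delta=O(\sqrt n)$ of [Sl] extends to $\Delta=o(n^{2/3})$, and no further.

### Methods and conventions

We use the standard free-fermion description of Schur functions [O]. The main observation is that each fermion operator we need has polynomially bounded norm for the $\ell^\infty$ and $\ell^1$ norms in the Schur basis. This lets us compare character values with $\mathbf D(n)$ without knowing which partitions attain it.

The idea of Lemma 5, and the reduction of Theorem 4 to a cubic character sum over small supports, appear in [Sl]. Section 4 is a quantitative form of the moment method of Kerov and Hora [H]. Related counts of factorizations appear in [FŚ]. The result (1) is used only in Corollary 2.

Throughout, $n$ is large, and $C,c$ are positive constants that may change from line to line. They are absolute unless stated otherwise. We use the bound $p(j)\le e^{3\sqrt j}\le n^{\sqrt j}$ on the number of partitions of $j$. It also gives $0\le \Delta_j\le C\sqrt j$.

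## 2. Proof of Theorem 1 from a key proposition

Let $\Lambda_m$ be the space of complex symmetric functions of degree $m$, with the Schur functions $s_\lambda$ as an orthonormal basis. The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ refer to coefficients in this basis. We identify $\Lambda_m$ with the class functions on $S_m$ through $s_\lambda\leftrightarrow\chi^\lambda$.

Let $\Lambda_m^{[s]}$ consist of the class functions supported on permutations that move exactly $s$ points. In terms of power sums, its unit vectors are
$$\Theta=G\cdot\frac{p_1^{m-s}}{\sqrt{(m-s)!}},\qquad G\in\Lambda_s\cap\mathbb C[p_2,p_3,\dots],\quad\|G\|_2=1.\tag{3}$$
Write $L_s(F)$ for the $2$-norm of the orthogonal projection of $F\in\Lambda_m$ onto $\Lambda_m^{[s]}$. The unit vector $\Omega_m=p_1^m/\sqrt{m!}$ spans $\Lambda_m^{[0]}$. Its coefficient at $s_\lambda$ is $e^{-\Delta(\lambda)}$, so $\|\Omega_m\|_\infty=e^{-\Delta_m}$.

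Put $l=n-k$ and $\theta=k/n\le1/2$. For $F\in\Lambda_n$, $G\in\Lambda_k$, $H\in\Lambda_l$, define
$$\mathcal B(F,G,H)=\binom nk^{-1/2}\langle GH,F\rangle .$$
Then $\mathcal B(s_\lambda,s_\mu,s_\nu)=\binom nk^{-1/2}c^\lambda_{\mu\nu}$ and $\mathcal B(\Omega_n,\Omega_k,\Omega_l)=1$.

**Lemma 5.** *We have*
$$|\mathcal B(F,G,H)|\le n^3\max_{a\le k,\ b\le l}e^{-\theta(a+b)/4}L_{a+b}(F)\,L_a(G)\,L_b(H).$$

*Proof.* We have $\Lambda_k^{[a]}\Lambda_l^{[b]}\subset\Lambda_n^{[a+b]}$ and $(k+1)(l+1)\sqrt{n+1}\le n^3$. So it suffices to treat $F\in\Lambda_n^{[a+b]}$, $G\in\Lambda_k^{[a]}$, $H\in\Lambda_l^{[b]}$, with $\sqrt{n+1}$ in place of $n^3$.

By Frobenius reciprocity and Cauchy–Schwarz,
$$|\mathcal B(F,G,H)|^2\le\|G\|_2^2\|H\|_2^2\cdot\frac1{n!}\sum_{\sigma\in S_k\times S_l}|F(\sigma)|^2.$$
Since $F$ is a class function, the sum equals $\sum_{\sigma\in S_n}|F(\sigma)|^2P(\sigma)$, where $P(\sigma)$ is the probability that $\sigma$ preserves a uniformly random $k$-subset.

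Choose a subset by including each point independently with probability $\theta$. Its most likely size is $k$, so that size has probability at least $1/(n+1)$. A given cycle of length $j\ge2$ lies entirely inside or entirely outside the subset with probability
$$\theta^j+(1-\theta)^j\le(\theta^2+(1-\theta)^2)^{j/2}\le e^{-\theta j/2}.$$
Hence $P(\sigma)\le(n+1)e^{-\theta(a+b)/2}$ on the support of $F$. ∎

The following proposition is proved in Section 3.

**Proposition 6.** *Let $1\le m,m'\le n$.*

**(a)** *For all $\lambda\vdash m$ and $0\le s\le m$,*
$$L_s(s_\lambda)\le\exp\big(-\Delta_m+C(\sqrt s+\log n)\log n\big).$$

**(b)** *For every $\epsilon\in[n^{-1/2},1]$ there is $F_m\in\Lambda_m$ such that*
$$\|F_m\|_1\le\exp\big(\Delta_m+C\epsilon^{-1}\log^2n\big),\qquad L_s(F_m-\Omega_m)\le n^{-9}e^{\epsilon s}\ \text{ for all }s.$$

**(c)** $|\Delta_m-\Delta_{m'}|\le C\big(|\sqrt m-\sqrt{m'}|+\log n\big)\log n$.

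*Proof of Theorem 1.* If $k<8\sqrt n$, every term in the statement is $O(\sqrt n\log n)$ and is absorbed by the error. So assume $k\ge8\sqrt n$, and put $\Sigma=\Delta_n+\Delta_k+\Delta_l$.

For the upper bound, Lemma 5 and part (a) give
$$\binom nk^{-1/2}c^\lambda_{\mu\nu}\le e^{-\Sigma}\max_{s\ge0}e^{-\theta s/4+C\sqrt s\log n+C\log^2n}\le e^{-\Sigma+C\theta^{-1}\log^2n}.$$

For the lower bound, take $F_n,F_k,F_l$ from part (b) with $\epsilon=\theta/8$. Write $F_m=\Omega_m+(F_m-\Omega_m)$ and expand $\mathcal B(F_n,F_k,F_l)$ into eight terms. One equals $1$. By Lemma 5, each of the others has absolute value at most $n^{-6}$. Therefore
$$\frac12\le|\mathcal B(F_n,F_k,F_l)|\le\binom nk^{-1/2}\mathbf C(n,k)\,\|F_n\|_1\|F_k\|_1\|F_l\|_1 .$$
The product of the three norms is at most $e^{\Sigma+C\theta^{-1}\log^2n}$. ∎

*Proof of Corollary 2.* The first formula follows from Theorem 1 and (1).

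Put $x=n/2-k$, so that $\binom nk\le2^ne^{-2x^2/n}$. By (2), a maximizing $k$ is at least $n/4$. For such $k$, Theorem 1 and Proposition 6(c) give
$$\log\frac{\mathbf C(n,k)}{\mathbf C(n,\lfloor n/2\rfloor)}\le-\frac{x^2}n+C\Big(\frac x{\sqrt n}+\log n\Big)\log n .$$
So a maximizer has $x=O(\sqrt n\log n)$, and $\mathbf C(n)=\mathbf C(n,\lfloor n/2\rfloor)e^{O(\log^2n)}$. Now apply Theorem 1 and (1) at $k=\lfloor n/2\rfloor$. ∎

## 3. Proof of Proposition 6

### 3.1. Fermions

We recall the standard formalism; see [O, Appendix A]. Fock space is the Hilbert space with an orthonormal basis indexed by the sets $X\subset\mathbb Z$ that differ from $\mathbb Z_{<0}$ in finitely many elements. Sites in $X$ are *occupied*, and the others are *vacant*. We identify $s_\kappa$ with $X=\{\kappa_i-i:i\ge1\}$, and write $\mathbf 1=s_\varnothing$.

The operator $\psi_j$ adds $j$ to $X$ with sign $(-1)^{\#\{x\in X:\,x>j\}}$, and gives $0$ if $j\in X$. If $\kappa$ has Frobenius coordinates $(a_1,\dots,a_d\mid b_1,\dots,b_d)$, where $d=d(\kappa)$, then
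$$s_\kappa=\pm\prod_{i=1}^d\psi_{a_i}\psi^*_{-b_i-1}\,\mathbf 1,\qquad|\kappa|=\sum_i(a_i+b_i+1)\ge d^2.\tag{4}$$

For a Laurent series $v(z)=\sum v_jz^j$ with summable coefficients, put $\psi(v)=\sum v_j\psi_j$. We call $\psi(v)$ and $\psi(v)^*$ *fermion operators with symbol $v$*. The operators $\psi(v)$ anticommute with each other, and
$$\psi(v)\psi(w)^*+\psi(w)^*\psi(v)=\langle v,w\rangle.$$
Hence a fermion operator has norm at most $\|v\|_2$ on $\ell^2$. Each $\psi_j$ is a signed partial permutation of the basis, so
$$\text{a fermion operator with symbol }v\text{ has norm at most }\|v\|_1\text{ on }\ell^1\text{ and on }\ell^\infty.\tag{5}$$

The operator $U=\sum_j\psi_{j+1}\psi_j^*$ acts on symmetric functions as multiplication by $p_1$, and $U^*$ acts as $\partial/\partial p_1$. They satisfy
$$[U^*,U]=1,\qquad [U,\psi(v)]=\psi(zv),\qquad [U^*,\psi(v)]=\psi(v/z).$$
For $\zeta\in\mathbb C$, the Weyl operator
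$$W_\zeta=e^{\zeta U-\bar\zeta U^*}=e^{-|\zeta|^2/2}e^{\zeta U}e^{-\bar\zeta U^*}$$
is unitary with inverse $W_{-\zeta}$. The product $W_\zeta W_\xi$ equals $W_{\zeta+\xi}$ up to a scalar of modulus one. Also
$$W_\zeta\,\psi(v)\,W_{-\zeta}=\psi(E_\zeta v),\qquad E_\zeta(z)=e^{\zeta z-\bar\zeta/z},\tag{6}$$
and likewise for $\psi(v)^*$.

On the unit circle, $|E_\zeta|=1$ and $|E_\zeta'|\le2|\zeta|$. By Cauchy–Schwarz and Parseval,
$$\|E_\zeta\|_1\le1+4|\zeta|\le n\qquad\text{for }|\zeta|\le2\sqrt n.\tag{7}$$
The $1$-norm of symbols is submultiplicative.

For $t\ge0$ define $M(t)=\|W_t\mathbf 1\|_\infty$. Since $W_\zeta\mathbf 1=e^{-|\zeta|^2/2}e^{\zeta p_1}$, we have $\|W_\zeta\mathbf 1\|_\infty=M(|\zeta|)$.

Put $\gamma_j=(e^{-j}j^j/j!)^{1/2}$, with $\gamma_0=1$. Then $\gamma_j\ge n^{-1/2}$ for $j\le n$. The degree $m$ part of $W_{\sqrt m}\mathbf 1$ is $\gamma_m\Omega_m$. More generally, let $\Theta$ and $G$ be as in (3), and put $j=m-s$. Then $U^*G=0$, so $W_\xi G=e^{-|\xi|^2/2}e^{\xi p_1}G$ and
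$$\Theta=\frac1{2\pi\gamma_j}\int_0^{2\pi}e^{-ij\phi}\,W_{\sqrt j\,e^{i\phi}}\,G\;d\phi.\tag{8}$$

### 3.2. Two lemmas

**Lemma 7.**

**(i)** *If $|\zeta|\le2\sqrt n$, then $\|W_\zeta s_\kappa\|_\infty\le n^{2d(\kappa)}M(|\zeta|)$.*

**(ii)** *If $G\in\Lambda_s$ is a unit vector and $0<\epsilon\le1$, then*
$$|\langle s_\kappa,W_\zeta G\rangle|\le\exp\big(\epsilon s-\epsilon|\kappa|+5\epsilon\, d(\kappa)|\zeta|\big).$$

**(iii)** *If $0\le t,t'\le\sqrt n$, then $M(t')\le M(t)\exp\big(C(|t-t'|+\log n)\log n\big)$.*

*Proof.* By (4) and (6),
$$W_\zeta s_\kappa=\pm\prod_{i=1}^d\psi(z^{a_i}E_\zeta)\,\psi(z^{-b_i-1}E_\zeta)^*\;W_\zeta\mathbf 1.\tag{9}$$
Part (i) follows from (5) and (7).

For (ii), let $T$ multiply the basis vector $X$ by $\exp(-\epsilon\sum_{x\in X\triangle\mathbb Z_{<0}}|x|)$. This is a self-adjoint contraction that acts on $\Lambda_s$ as $e^{-\epsilon s}$. It satisfies
$$T\psi(v)=\psi(v(e^{-\epsilon}z))\,T,\qquad T\psi(v)^*=\psi(v(e^{\epsilon}z))^*\,T.$$
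On the circles $|z|=e^{\pm\epsilon}$ we have $|E_{-\zeta}|\le e^{2|\zeta|\sinh\epsilon}\le e^{5\epsilon|\zeta|/2}$. Apply $T$ to (9), with $-\zeta$ in place of $\zeta$, and use the $\ell^2$ operator bound. This gives
$$\|TW_{-\zeta}s_\kappa\|_2\le e^{-\epsilon|\kappa|+5\epsilon d|\zeta|}.$$
Since $\langle s_\kappa,W_\zeta G\rangle=e^{\epsilon s}\langle TW_{-\zeta}s_\kappa,G\rangle$, part (ii) follows.

For (iii), put $\tau=|t-t'|$ and write $W_{t'}\mathbf 1=W_t(W_{t'-t}\mathbf 1)$. Expand $W_{t'-t}\mathbf 1$ in Schur functions. Part (i), and part (ii) with $\epsilon=1$, give
$$\frac{M(t')}{M(t)}\le\sum_{j\ge0}n^{3\sqrt j}\min\big(1,e^{-j+5\tau\sqrt j}\big).$$
Put $B=10\tau+6\log n$. A term with $\sqrt j\ge B$ is at most $e^{-j/2}$. The remaining terms sum to at most $(B^2+1)n^{3B}$. ∎

Let $[v]_+$ denote the part of a Laurent series with nonnegative exponents.

**Lemma 8.** *Let $r$ be a sufficiently large integer, and let $r/5\le|\zeta|\le2\sqrt n$. There is a space $V$ of polynomials of degree less than $r$, of dimension $J=\lfloor r/700\rfloor$, such that*
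$$\|[E_{-\zeta}v]_+\|_1\le n\,e^{-r/100}\,\|v\|_2\qquad\text{for all }v\in V.$$

*Proof.* After rotating $z$, we may assume $\zeta>0$. Put $w=\lfloor r/2\rfloor$, and let $V$ consist of the polynomials
$$v(z)=q(z)\Big(\frac{1+z}2\Big)^w,\qquad\deg q<J.$$

Suppose $\|v\|_2=1$, and put $a=1/200$. On the circle $|z-1|=a$ we have $|v|\le\sqrt r\,e^{ar}$ and $|1+z|/2\ge e^{-a}$. So $|q|\le\sqrt r\,e^{2ar}$ there. Apply the maximum principle to $q$ inside this circle and to $q/(z-1)^J$ outside it. We obtain
$$|q(z)|\le(3/a)^J\sqrt r\,e^{2ar}\le\sqrt r\,e^{r/50}\qquad\text{for }|z|\le2.$$

Define $h>0$ by $2\zeta\sinh h=w/4$. Then $h\le5/16$. For $z=e^{h+i\phi}$ we have $|E_{-\zeta}(z)|=e^{-(w/4)\cos\phi}$ and
$$\Big|\frac{1+z}2\Big|=e^{h/2}\Big(\frac{\cosh h+\cos\phi}2\Big)^{1/2}\le\exp\Big(\frac h2+\frac{\cosh h+\cos\phi-2}4\Big).$$
When we multiply, the terms in $\cos\phi$ cancel. Since $h/2+(\cosh h-2)/4\le-1/13$, on the circle $|z|=e^h$ we get
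$$|E_{-\zeta}v|\le\sqrt r\,e^{r/50-w/13}\le e^{-r/100}.$$

By Cauchy's estimate, the coefficient of $z^j$ has modulus at most $e^{-r/100-hj}$. Sum over $j\ge0$. Since $h\ge c/\sqrt n$, we have $(1-e^{-h})^{-1}\le n$. ∎

### 3.3. Construction of $F_m$

Put $t=\sqrt m$, $M=M(t)$ and $r=\lceil A\epsilon^{-1}\log n\rceil$, where $A$ is a large absolute constant. In this subsection $C$ and $c$ do not depend on $A$. For large $n$ we have $\log n\le r\le n$.

The coefficients of $W_t\mathbf 1$ are nonnegative and square summable. So there is a partition $\lambda^0$, of any size, with $\langle s_{\lambda^0},W_t\mathbf 1\rangle=M$. Define
$$\Phi=M^{-1}W_{-t}\,s_{\lambda^0}=\sum_\kappa\varphi_\kappa s_\kappa .$$
Then $\varphi_\varnothing=1$, and Lemma 7(i) gives $|\varphi_\kappa|\le n^{2d(\kappa)}$.

Let
$$Q=\prod_{j=0}^{r-1}\psi_j^*\psi_j\,\psi_{-j-1}\psi_{-j-1}^* .$$
This is the orthogonal projection onto configurations with $0,\dots,r-1$ vacant and $-r,\dots,-1$ occupied. It fixes $s_\kappa$ if all Frobenius coordinates of $\kappa$ are at least $r$, including the case $\kappa=\varnothing$. It kills all other $s_\kappa$.

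Put $\Psi=Q\Phi$. By (5), (6) and (7),
$$\|W_t\Psi\|_1=M^{-1}\|W_tQW_{-t}\,s_{\lambda^0}\|_1\le n^{4r}/M.\tag{10}$$

**Claim.** *Let $0\le s\le m$, let $G$ be as in (3), and suppose $|t+\zeta|=\sqrt{m-s}$. Then*
$$|\langle\Psi-\mathbf 1,W_\zeta G\rangle|\le n^{-10}e^{\epsilon s}.$$

*Proof when $|\zeta|\le r/5$.* Each $\kappa$ occurring in $\Psi-\mathbf 1$ has $d=d(\kappa)\ge1$ and $|\kappa|\ge2rd$. Hence $5d|\zeta|\le|\kappa|/2$. Apply Lemma 7(ii) and sum over Frobenius coordinates:
$$|\langle\Psi-\mathbf 1,W_\zeta G\rangle|\le e^{\epsilon s}\sum_{d\ge1}\Big(n\sum_{a\ge r}e^{-\epsilon a/2}\Big)^{2d}.$$
The expression in parentheses is at most $3n^{3/2-A/2}$, which suffices for large $A$.

*Proof when $|\zeta|>r/5$.* Since $U^*G=0$,
$$|\langle\mathbf 1,W_\zeta G\rangle|\le e^{-|\zeta|^2/2}\le n^{-11}.$$
It remains to bound
$$|\langle\Psi,W_\zeta G\rangle|\le M^{-1}\|W_tQW_\zeta G\|_\infty.$$

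We have $|\zeta|\le2\sqrt n$, so Lemma 8 applies. Let $v_1,\dots,v_J$ be an orthonormal basis of $V$, and put $Y=\psi(v_1)\cdots\psi(v_J)$. Since $\psi(v_i)^*Q=0$, the anticommutation relations give $Y^*YQ=Q$. Taking adjoints gives $Q=QY^*Y$. So for $\eta\vdash s$,
$$W_tQW_\zeta s_\eta=W_t\,QY^*\,W_\zeta\,\psi(E_{-\zeta}v_1)\cdots\psi(E_{-\zeta}v_J)\,s_\eta .$$

Split $E_{-\zeta}v_i=v_i^++v_i^-$ into its parts with nonnegative and negative exponents. Then
$$\|v_i^+\|_1\le ne^{-r/100},\qquad\|v_i^-\|_1\le n^2.$$
Expand the product into $2^J$ terms. The configuration $s_\eta$ has exactly $d=d(\eta)\le\sqrt s$ vacant negative sites. So every term with more than $d$ factors $\psi(v_i^-)$ vanishes.

In each remaining term, write $s_\eta$ as in (4), and move $W_t$ and $W_\zeta$ to the right using (6). This multiplies each symbol by $E_t$ or by $E_{t+\zeta}$. The term becomes a product of $4r+2J+2d$ fermion operators applied to $W_tW_\zeta\mathbf 1$. All symbols have $1$-norm at most $n^3$, and at least $\max(J-d,0)$ of them have $1$-norm at most $n^3e^{-r/100}$.

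By Lemma 7(iii) and the inequality $\sqrt m-\sqrt{m-s}\le\sqrt s$,
$$\|W_tW_\zeta\mathbf 1\|_\infty=M(\sqrt{m-s})\le M\,e^{C(\sqrt s+r)\log n}.$$
Now apply (5) and sum over $\eta$, using $\|G\|_1\le n^{\sqrt s}$. We obtain
$$|\langle\Psi,W_\zeta G\rangle|\le\exp\Big(C(r+\sqrt s)\log n-\frac r{100}\max(J-\sqrt s,0)\Big).$$
Considering the cases $\sqrt s\le J/2$ and $\sqrt s>J/2$ separately, we see that
$$\epsilon s+\frac r{100}\max(J-\sqrt s,0)\ge c\,\epsilon\,(r+\sqrt s)^2\ge cA\,(r+\sqrt s)\log n .$$
For large $A$ it follows that $|\langle\Psi,W_\zeta G\rangle|\le n^{-11}e^{\epsilon s}$. This proves the Claim. ∎

### 3.4. Completion of the proof

Fix $A$. Let $F_m$ be the degree $m$ part of $\gamma_m^{-1}W_t\Psi$. By (10),
$$\|F_m\|_1\le n^{4r+1}/M.\tag{11}$$
For a unit vector $\Theta\in\Lambda_m^{[s]}$,
$$\langle F_m-\Omega_m,\Theta\rangle=\gamma_m^{-1}\langle\Psi-\mathbf 1,W_{-t}\Theta\rangle.$$
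Insert (8) and apply the Claim with $\zeta=\sqrt{m-s}\,e^{i\phi}-t$. Since $\gamma_m\gamma_{m-s}\ge1/n$, we get
$$L_s(F_m-\Omega_m)\le n^{-9}e^{\epsilon s}.\tag{12}$$

We next compare $M$ with $e^{-\Delta_m}$. The degree $m$ part of $W_t\mathbf 1$ shows that $M\ge\gamma_me^{-\Delta_m}$. For the other direction, use the construction with $\epsilon=1$, so that $r=O(\log n)$. By (12) with $s=0$, and then (11),
$$\tfrac12\le|\langle F_m,\Omega_m\rangle|\le\|F_m\|_1\,e^{-\Delta_m}\le e^{C\log^2n}e^{-\Delta_m}/M .$$
Thus
$$|\log M(\sqrt m)+\Delta_m|\le C\log^2n.\tag{13}$$

Part (b) follows from (11), (12) and (13). Part (c) follows from (13) and Lemma 7(iii).

For part (a), note that $L_s(s_\lambda)$ is the maximum of $|\langle s_\lambda,\Theta\rangle|$ over the vectors (3), or is zero if there are none. By (8) and Lemma 7(i),
$$\|\Theta\|_\infty\le n^{1/2+3\sqrt s}\,M(\sqrt{m-s}).$$
Lemma 7(iii) and (13) now give (a). ∎

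## 4. A character bound

Write $\hat\chi^\lambda=\chi^\lambda/f^\lambda$.

**Proposition 9.** *Let $\lambda\vdash n$. Let $\sigma\in S_n$ move $s\ge2$ points and have $\ell$ nontrivial cycles. With $N=\Delta(\lambda)+s$,*
$$|\hat\chi^\lambda(\sigma)|\le\Big(C\max\Big(\frac{N^{1/4}}{\sqrt n},\frac Nn\Big)\Big)^s\tag{14}$$
*and*
$$|\hat\chi^\lambda(\sigma)|\le N^{\ell/2}\Big(C\max\Big(\frac1{\sqrt n},\frac Nn\Big)\Big)^s.\tag{15}$$

*Proof.* Choose an even integer $q$ such that $K=qs$ lies in $[N,3N]$. Let $\sigma_1,\dots,\sigma_q$ be independent uniformly random conjugates of $\sigma$. By Frobenius' formula,
$$P:=\Pr(\sigma_q\cdots\sigma_1=1)=\sum_{\kappa\vdash n}e^{-2\Delta(\kappa)}\hat\chi^\kappa(\sigma)^q.$$
All terms are nonnegative and $\Delta(\lambda)\le qs$. Hence
$$|\hat\chi^\lambda(\sigma)|\le e^{2s}P^{1/q}.\tag{16}$$

*Step 1: labelings.* Let $I=[q]\times[s]$. Fix a permutation $\pi$ of $I$ that acts on each row $\{i\}\times[s]$ with the cycle type that $\sigma$ has on its support. A *labeling* is a map $h:I\to[n]$ that is injective on each row. It defines $\sigma_i$ by $\sigma_i(h(x))=h(\pi x)$ for $x$ in row $i$, with all other points fixed. A uniformly random labeling gives the required distribution. The number of labelings is $(n!/(n-s)!)^q\ge(n/e)^K$.

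Consider a labeling with $\sigma_q\cdots\sigma_1=1$ that uses $v$ labels. Let $\tau$ send each $x\in I$ to the next element with the same label, in the cyclic order of the rows. Then $\tau$ has $v$ cycles, and a given $\tau$ arises from at most $n^v$ labelings. No label is used exactly once, since the product would then move it. So $v\le K/2$.

The permutation $\tau\pi$ also has $v$ cycles. To see this, put a token on each used label and apply $\sigma_1,\dots,\sigma_q$ in turn. An element $x$ represents the move of a token from $h(x)$ to $h(\pi x)$, and that token's next move is $\tau\pi x$. Every token ends where it started, so $\tau\pi$ sends its last move to its first. Thus the cycles of $\tau\pi$ correspond to the tokens.

Let $b$ be the number of orbits of $\langle\tau,\pi\rangle$. Each orbit contains at least two cycles of $\tau$, because $h(\pi x)\ne h(x)$. It also contains at least two cycles of $\pi$, because $x$ and $\tau x$ lie in different rows. Hence
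$$b\le v/2,\qquad b\le q\ell/2.\tag{17}$$

*Step 2: for given $v$ and $b$, there are at most $9^KK^{K-2v+b}$ possible $\tau$.* Identify the arrow $x\to\tau x$ of $\tau$ with the arrow $\pi^{-1}x\to\tau x$ of $\tau\pi$. Form a bipartite multigraph whose vertices are the cycles of $\tau$ and of $\tau\pi$, with each arrow joining the two cycles that contain it. This graph has $2v$ vertices, $K$ edges and $b$ components.

Choose a rooted spanning tree in each component. These trees have $2v-b$ edges in total. Mark a tree edge $1$ if its child endpoint is a cycle of $\tau$, and $2$ otherwise. Mark all other edges $0$.

For each $x\in I$, record the marks of its incoming and outgoing $\tau$-arrows. Also record $\tau x$ whenever the outgoing mark is $0$. There are at most $9^KK^{K-2v+b}$ such records.

The record determines $\tau$, by the following procedure. At any stage, the known arrows of $\tau$ form cycles and maximal paths, where a path may be a single point. Suppose the missing arrows into and out of a maximal path are both marked $1$. A cycle of $\tau$ contains at most one arrow marked $1$, so these two arrows coincide, and we can close the path. The same rule applies to $\tau\pi$ with the mark $2$. While unknown arrows remain, an unknown tree edge of greatest depth is the only unknown arrow on its child cycle, so one of the two rules applies.

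*Step 3: conclusion.* There are at most $K^2$ pairs $(v,b)$, so
$$P\le C^K\max_{v,b}\,(K/n)^K(n/K^2)^vK^b .$$
Insert either bound from (17). The resulting expression is largest on $0\le v\le K/2$ at an endpoint. This gives
$$P\le\Big(C\max\Big(\frac{K^{1/4}}{\sqrt n},\frac Kn\Big)\Big)^K,\qquad P\le K^{q\ell/2}\Big(C\max\Big(\frac1{\sqrt n},\frac Kn\Big)\Big)^K.$$
Now use (16) and $K\le3N$. ∎

Let $\operatorname{cyc}(\sigma)$ be the number of cycles of $\sigma$. We have
$$\sum_{\sigma\in S_s}N^{\operatorname{cyc}(\sigma)}=N(N+1)\cdots(N+s-1)\le(2N)^s.$$
There are at most $(en/s)^s$ supports of size $s$. Squaring (15) and summing over all $\sigma$ that move $s$ points therefore gives
$$L_s(s_\lambda)\le e^{-\Delta(\lambda)}\Big(\frac{CN}s\Big)^{s/2}\max\Big(1,\frac N{\sqrt n}\Big)^s.\tag{18}$$

## 5. Proof of Theorem 3

In this section constants may depend on $\theta_0$. By Theorem 1 and Lemma 5, there are $a,b$ such that
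$$e^{-\theta(a+b)/4}L_{a+b}(s_\lambda)L_a(s_\mu)L_b(s_\nu)\ge e^{-\Delta_n-\Delta_k-\Delta_l-Cy}.\tag{19}$$
Proposition 6(a) and $\log n\le\sqrt y$ give $a+b\le Cy+C\sqrt{(a+b)y}$. Hence $a+b\le Cy$.

By Proposition 6(a) again, each of the three factors $L$ in (19) is at most $e^{-\Delta_m+Cy}$, where $m$ is the size of the corresponding partition. By (19), each is then at least $e^{-\Delta_m-Cy}$.

So put $Y=C_1y$ for a large constant $C_1$. For each $\kappa\in\{\lambda,\mu,\nu\}$, of size $m$, there is $s\le Y$ with
$$L_s(s_\kappa)\ge e^{-\Delta_m-Y}.$$

Let $x=\Delta(\kappa)-\Delta_m\ge0$, which is the quantity to be bounded. If $s=0$, then $x\le Y$. The case $s=1$ cannot occur, since $L_1=0$.

For $s\ge2$, put $Z=x+Y+\sqrt n$, so that $\Delta(\kappa)+s\le CZ$. Apply (18) in $S_m$, noting that $m\asymp n$. Since $s\log(eZ/s)$ is increasing for $s\le Z$, we obtain
$$x\le CY\Big(1+\log\frac ZY+\log\frac Z{\sqrt n}\Big)\le CY\Big(1+\Big|\log\frac Y{\sqrt n}\Big|+\log\Big(1+\frac xY\Big)\Big).$$
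Finally, $C\log(1+u)\le u/2+C'$ for $u\ge0$. So the last term can be absorbed into the left side, leaving $x\le CY(1+|\log(Y/\sqrt n)|)$. ∎

## 6. Proof of Theorem 4

Put
$$R(\lambda,\mu,\nu)=\frac{n!\,g(\lambda,\mu,\nu)}{f^\lambda f^\mu f^\nu}=\sum_{\sigma\in S_n}\hat\chi^\lambda(\sigma)\hat\chi^\mu(\sigma)\hat\chi^\nu(\sigma).$$
We use the orthogonality relation
$$\sum_\sigma\hat\chi^\lambda(\sigma)^2=e^{2\Delta(\lambda)}.\tag{20}$$

**The asymptotic formula.** The identity permutation contributes $1$ to $R$. By Hölder's inequality, it suffices to show that
$$\sum_{\sigma\ne1}|\hat\chi^\lambda(\sigma)|^3=O(\delta^{3/2}/n)\qquad\text{whenever }\Delta(\lambda)\le\delta.$$

At most $n^s$ permutations move exactly $s$ points. Suppose $2\le s\le c_0n^{2/3}$, with $c_0$ small. Then the first term in the maximum in (14) dominates. So these permutations contribute at most $x_s^s$, where
$$x_s=C(\delta+s)^{3/4}n^{-1/2}\le\tfrac12 .$$
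The total over this range is at most $\sum_s2^{2-s}x_s^2=O(\delta^{3/2}/n)$.

A permutation that moves $s$ points has at least $(n/e)^s/s^{s/2}\ge(\sqrt n/e)^s$ conjugates. By (20), it satisfies $|\hat\chi^\lambda(\sigma)|\le e^\delta(\sqrt n/e)^{-s/2}$. Using (20) again, the range $s>c_0n^{2/3}$ contributes at most
$$e^{3\delta}(\sqrt n/e)^{-c_0n^{2/3}/2}\le1/n.$$

**Sharpness.** Put $b=\sqrt{3/a}$ and $d=\lceil bn^{2/3}\rceil$. Draw $\lambda,\mu,\nu$ independently from the Schur–Weyl measure $\mathsf P(\lambda)=f^\lambda s_\lambda(1^d)/d^n$. Schur–Weyl duality gives $\mathbb E\,\hat\chi^\lambda(\sigma)=d^{\operatorname{cyc}(\sigma)-n}$. Therefore
$$\mathbb E R=\sum_\sigma d^{3(\operatorname{cyc}(\sigma)-n)}=\prod_{j<n}\Big(1+\frac j{d^3}\Big)\longrightarrow e^{1/(2b^3)}>1 .$$

Apply Cauchy–Schwarz to $s_\lambda(1^d)=\frac1{n!}\sum_\sigma\chi^\lambda(\sigma)d^{\operatorname{cyc}(\sigma)}$. This gives
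$$\mathsf P(\lambda)\le e^{-\Delta(\lambda)}\prod_{j<n}(1+j/d^2)^{1/2}\le e^{-\Delta(\lambda)+n^2/(4d^2)}.$$
By Hölder's inequality, (20) and $|\hat\chi|\le1$,
$$R\le e^{\frac23(\Delta(\lambda)+\Delta(\mu)+\Delta(\nu))}.$$
So the triples in which some $\Delta$ exceeds $an^{2/3}$ contribute at most
$$p(n)^3\exp\Big(\frac{3n^2}{4d^2}-\frac{an^{2/3}}3\Big)\le p(n)^3e^{-an^{2/3}/12}=o(1)$$
to $\mathbb ER$. Hence some triple with all $\Delta\le an^{2/3}$ has $R\ge e^{1/(2b^3)}-o(1)$. ∎
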